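\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath, amssymb}

\newcommand{\br}{{\bf r}}
\newcommand{\bp}{{\bf p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ho}{H_{\rm o}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Escape-rate decay of the Loschmidt echo in ergodic billiards
  up to the Heisenberg time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We prove the escape-rate law for the Loschmidt echo (LE) of a billiard
  with a local, random perturbation of its boundary condition. A boundary
  segment carries channels that are closed off with random reflection
  phases. In any billiard, the unaveraged LE between two such closures
  equals the squared quantum survival probability of the open billiard, up
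  to an error that we bound. If the billiard is ergodic and the segment is
  weakly transmitting, the LE decays as $e^{-2\gamma t}$, with $\gamma$ the
  classical escape rate. For Gaussian wave packets the decay time may exceed
  the Ehrenfest time by a power of the wave number. For random waves it may
  be any time short compared with the Heisenberg time. Finally, we indicate
  a microwave test.
\end{abstract}

\maketitle

How strongly a quantum evolution reacts to a change of the Hamiltonian is a
basic question of quantum chaos. The standard measure is the
{\it Loschmidt echo} (LE), or {\it fidelity} \cite{peres,review}. If a state
$\phi$ is evolved under two Hamiltonians $H'$ and $\tilde H$, the LE and its
amplitude are ($\hbar=1$)
\begin{equation}
  M(t)=|O(t)|^2,\qquad
  O(t)=\langle e^{-iH't}\phi,\,e^{-i\tilde Ht}\phi\rangle .
\label{echo}
\end{equation}
In chaotic systems the decay of $M(t)$ can be governed by classical
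quantities. The best known example is the Lyapunov regime of the averaged LE
\cite{jalab}.

Goussev and Richter \cite{gr} found a second example. They deformed a
boundary segment of length $w$ in a chaotic billiard of area $A$, and argued
that $O(t)$ is the probability of surviving in the billiard with that segment
removed. This gives $M(t)\sim e^{-2\gamma t}$ for the unaveraged LE, where
$\gamma=vw/\pi A$ is the escape rate at speed $v$. The theory was later
extended to deformations of any strength \cite{gwrj} and tested with
microwaves \cite{koeber11}, and quantum corrections were discussed in
Ref.~\cite{gutkin}. These derivations rest on pairings of classical
trajectories, whose error is uncontrolled beyond the Ehrenfest time
$t_{\rm E}$. Long times are accessible if the billiard is replaced by a random
matrix. The mean amplitude for a varied channel termination is then known
exactly \cite{koeber10}, and there are theorems for deformed Wigner matrices
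\cite{erdos}. For a given chaotic flow much less has been proved. On
negatively curved surfaces, for instance, the LE has been shown to drop below
unity before $t_{\rm E}$, without a decay rate \cite{riviere}. We know of no
published proof of a decay law beyond $t_{\rm E}$ for a fixed chaotic billiard.

In this paper we give such a proof. The billiard is fixed. The perturbation is
a boundary condition on one segment, describing channels that are closed off
with independent random phases. We first show that, in {\it any} billiard and
for {\it any} coupling, the amplitude for an individual pair of closures is
close to the quantum survival probability of the open billiard. We then show
that in {\it every ergodic} billiard with a weakly transmitting segment
$M(t)=e^{-2\gamma t}+o(1)$, with $\gamma$ the classical escape rate. For random
waves this holds whenever $1/\gamma$ is long compared with the free flight time
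$t_{\rm f}$ and short compared with the Heisenberg time $t_{\rm H}$. For
Gaussian wave packets it holds up to decay times that exceed $t_{\rm E}$ by a
power of the wave number. We use neither trajectory sums nor any hypothesis on
level statistics. The price is that the perturbation is a random boundary
condition, whereas Ref.~\cite{gr} considers a fixed change of shape.

We set $2m=1$ and measure lengths in units of the billiard size. Let
$H=-\Delta$ be the Dirichlet Laplacian on a bounded Lipschitz domain $\cA$ with
piecewise smooth boundary, and let $H\psi_n=E_n\psi_n$. We consider wave numbers
of order $k\to\infty$, so that $t_{\rm f}\sim1/k$, $t_{\rm E}\sim(\ln k)/k$ and
$t_{\rm H}=A/2$. The symbol $\lesssim$ denotes an inequality up to a constant
that depends only on the geometry, on fixed cutoff functions, and on the number
$\delta$ introduced below.

The perturbed segment $\cB_1=\{0<x<w_0,\ y=0\}$ lies in the interior of a
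straight side, and $\cA$ contains a rectangle $(0,w_0)\times(0,y_0)$. We call
the rest of the boundary $\cB_0$. The channels are $J\lesssim k$ real, linearly
independent functions $f_j\in H^1_0(\cB_1)$. With $\partial_n$ the outward
normal derivative, we define $H_\xi$ as $-\Delta$ with the boundary condition
\begin{equation}
  u|_{\cB_1}=\sum_{j=1}^J\xi_j f_j\,\tau_ju,\qquad u|_{\cB_0}=0,\qquad
  \tau_ju=\int_{\cB_1}f_j\,\partial_nu\,dx .
\label{bc}
\end{equation}
A lossless termination corresponds to $\xi_j=\tan\theta_j$, with $2\theta_j$
a reflection phase \cite{koeber10}. We take the $\theta_j$ independent and
uniformly distributed, so that each $\xi_j$ has the density
$1/\pi(1+\xi_j^2)$. The hard wall is $\xi=0$. Removing the terminations
corresponds to $\xi_j=-i$ for all $j$. This defines the {\it open} billiard
$\Ho$ and its survival probability
\begin{equation}
  P(t)=\|e^{-i\Ho t}\phi\|^2 .
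\label{surv}
\end{equation}
In Eq.~(\ref{echo}) we take $\tilde H=H_\xi$ and $H'=H_{\xi'}$, with $\xi'$ an
independent copy of $\xi$. We also treat $H'=H$, and then write $O_0$ and $M_0$.

Two choices of channels are of interest. Let $e_j=\sqrt{2/w_0}\,\sin q_jx$ with
$q_j=\pi j/w_0$. A {\it fully open} hole is described by
$f_j=(k^2-q_j^2)^{-1/4}e_j$ for $q_j<k$. The value $\xi_j=-i$ is then the
outgoing-wave condition for the propagating modes of a lead at energy $k^2$.
For a {\it weakly transmitting} segment, let $\Pi$ project onto the $e_j$ with
$q_j\le4k$. Let $\{\tilde e_j\}$ be any real orthonormal basis of the range of
$\Pi$, for example a row of wavelength-sized pixels, and put
\begin{equation}
  f_j=\sqrt{\ell}\,a(x)\,\tilde e_j(x),\qquad
  \epsilon=k\ell\to0,\qquad w=\int a^2dx>0 .
\label{weak}
\end{equation}
Here $a\in C_c^\infty(\cB_1)$ is a fixed envelope with $0\le a\le1$. The open
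wall obeys $u=-i\ell\,a\Pi a\,\partial_nu$. To first order in $\epsilon$, it
transmits a fraction $4p\ell a^2\cos\vartheta$ of a ray with momentum $p$ and
angle of incidence $\vartheta$. Averaging with the weight
$\frac12\cos\vartheta$ gives $Ta^2$ with $T=\pi p\ell$. Since $v=2p$, the
classical escape rate is
\begin{equation}
  \gamma=T\,\frac{vw}{\pi A}=\frac{2\ell p^2w}{A}.
\label{gamma}
\end{equation}
We use Eq.~(\ref{gamma}) as the definition of $\gamma$.

We consider two kinds of initial states. The first are Gaussian wave packets,
\begin{equation}
  \phi(\br)=\frac{\zeta(\br)}{\sqrt\pi\,\sigma}
  \exp\left[i\bp_0\cdot(\br-\br_0)-\frac{(\br-\br_0)^2}{2\sigma^2}\right],
  \qquad \sigma\to0,\quad k\sigma\to\infty .
\label{packet}
\end{equation}
The center $\br_0$ is uniformly distributed in a fixed disk inside $\cA$, and
$\bp_0$ in the annulus $k\le|\bp_0|\le2k$. The fixed cutoff
$\zeta\in C_c^\infty(\cA)$, $0\le\zeta\le1$, equals one near the disk. The
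second are {\it random waves}, $\phi=d^{-1/2}\sum_ne^{i\alpha_n}\psi_n$, with
independent uniform phases $\alpha_n$. The sum runs over the $d$ levels in
$[k^2,(1+\delta)k^2]$, with $0<\delta\le1$ fixed. In Eq.~(\ref{gamma}) we set
$p=|\bp_0|$ and $p=k$, respectively.

We write $\E$ for the expectation over $\phi$, $\xi$ and $\xi'$. The
completeness of coherent states in the first case, and Weyl's law
$d\gtrsim k^2$ in the second, give $\E|\langle u,\phi\rangle|^2\lesssim
k^{-2}\|u\|^2$. Hence, for any operator $Z$ independent of $\phi$,
\begin{equation}
  \E_\phi\|Z\phi\|^2\lesssim k^{-2}\|Z\|_\HS^2 .
\label{frame}
\end{equation}
We will bound the mean {\it absolute deviation} of the LE from its predicted
value. By Markov's inequality, the results then hold for individual states and
individual perturbations, outside a set of small probability.

The derivation has three steps. The first is an exact formula for the mean
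propagator. For nonreal $z$, let $R(z)=(H-z)^{-1}$, and let $Y(z)F$ be the
solution of $(-\Delta-z)u=0$ that equals $F$ on $\cB_1$ and vanishes on $\cB_0$.
For $c\in\mathbb{C}^J$ put $V(z)c=-Y(z)\sum_jc_jf_j$, and define the $J\times J$
matrix $G(z)=\tau V(z)$. Green's identity gives
\begin{equation}
  \tau R(z)=V(\bar z)^\dagger,\qquad
  \im G(z)=(\im z)\,V(z)^\dagger V(z),\qquad
  V(\bar z)=(H-z)R(\bar z)V(z).
\label{green}
\end{equation}
Inserting $u=R(z)F-V(z)c$ into Eq.~(\ref{bc}) and solving for $c$, we obtain
Krein's formula \cite{albeverio},
\begin{equation}
  R_\xi(z)=(H_\xi-z)^{-1}=R(z)-V(z)K_\xi V(\bar z)^\dagger,\qquad
  K_\xi=(1+\xi G)^{-1}\xi ,
\label{krein}
\end{equation}
where $\xi$ is read as a diagonal matrix.

Green's identity also gives
$\im\langle u,H_\xi u\rangle=\sum_j\im\xi_j\,|\tau_ju|^2$. Suppose that
$\im z>0$ and all $\im\xi_j\le0$. Then $1+\xi G$ is invertible, since a null
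vector $c$ would make $V(z)c$ an eigenfunction with eigenvalue $z$. Moreover,
$\|R_\xi(z)\|\le1/\im z$. Thus $H_\xi$ generates a contraction semigroup, and it
is self-adjoint for real $\xi$. As $V$ is injective, $R_\xi$ and $K_\xi$ are
both bounded analytic functions of each $\xi_j$ in the lower half-plane. By
Poisson's formula, averaging either of them over $\xi_j$ amounts to setting
$\xi_j=-i$. This is Lloyd's argument \cite{lloyd}, whose counterpart in
scattering theory is the Poisson kernel \cite{mello}. Uniqueness of the Laplace
transform gives, for all $t\ge0$,
\begin{equation}
  \E_\xi\,e^{-iH_\xi t}=e^{-i\Ho t},\qquad
  \E_{\xi,\xi'}O(t)=P(t),\qquad
  \E_\xi O_0(t)=\langle e^{-iHt}\phi,e^{-i\Ho t}\phi\rangle .
\label{mean}
\end{equation}

Equation~(\ref{mean}) does not yet determine the LE, because a mean amplitude
can decay through a random overall phase while $M$ stays equal to one. The
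second step is therefore to show that $O(t)$ is close to its mean. The error
is controlled by an effective number of channels,
\begin{equation}
  N=J\min\{1,\ \sup\|G(z)\|\}\lesssim k ,
\label{N}
\end{equation}
where the supremum is over $k^2/4\le\re z\le9k^2$ and $k\le\im z\le k^2$.

Fix $z=E+ib$ in this region. For real $\xi$, the Cayley transforms
$C=1+2ibR(z)$ and $C_\xi=1+2ibR_\xi(z)$ are unitary. Equations~(\ref{green})
and (\ref{krein}) give
$C^\dagger C_\xi=1-2ibV(\bar z)K_\xi V(\bar z)^\dagger$ and
$bV(\bar z)^\dagger V(\bar z)=\im G$. Since $\E K_\xi=-i(1-iG)^{-1}$,
\begin{equation}
  \E\|C_\xi-C\|_\HS^2=2\,\re\Tr(1-C^\dagger\E C_\xi)
  =4\,\re\Tr\big[(1-iG)^{-1}\im G\big]\le4N .
\label{hs}
\end{equation}
Here we used $\|(1-iG)^{-1}\|\le1$, which follows from $\im G\ge0$, and the
fact that $C_\xi-C$ has rank at most $J$ and norm at most $2$.

Next, let $\xi^0$ be $\xi$ with $\xi_j$ set to zero. Relative to $H_{\xi^0}$,
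the operator $H_\xi$ is a perturbation of the form (\ref{bc}) with one channel.
Eliminating the other channels shows that $G$ is then replaced by the number
$G_j=G_{jj}-(GK_{\xi^0}G)_{jj}$. Equation~(\ref{hs}) with $J=1$ yields
$\E_{\xi_j}\|C_\xi-C_{\xi^0}\|_\HS^2\le4\min\{1,\im G_j\}$. Averaging
$K_{\xi^0}$ over the other channels opens them and produces a matrix of norm at
most one. Hence $\E\,\im G_j\le\|G\|+\|G\|^2$. For an operator of rank one, the
trace norm equals the Hilbert--Schmidt norm. If $\xi^{(j)}$ denotes $\xi$ with
$\xi_j$ independently resampled, the triangle inequality therefore gives
\begin{equation}
  \sum_{j=1}^J\E\|C_\xi-C_{\xi^{(j)}}\|_\tr^2\lesssim N .
\label{trace}
\end{equation}

These bounds pass to functions of the Hamiltonian. If
$F\in C_c^\infty(\mathbb{R})$, then $F((H_\xi-E)/b)$ is a smooth function of the
unitary $C_\xi$. It thus has an expansion $\sum_r\hat F_rC_\xi^r$ with
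$c_F=\sum_r|r\hat F_r|<\infty$. Telescoping the powers, we find, in either norm
and for any two real closures,
\begin{equation}
  \big\|F\big((H_{\xi}-E)/b\big)-F\big((H_{\xi'}-E)/b\big)\big\|
  \le c_F\|C_{\xi}-C_{\xi'}\| .
\label{lip}
\end{equation}

We now split the energy axis into bands of width $b$, with $k\le b\le k^2/4$.
Choose a real $g\in C_c^\infty(-1,1)$ with $\sum_lg(x-l)^2=1$, and
$h\in C_c^\infty(\mathbb{R})$ with $0\le h\le1$ and $h=1$ on $[-1,1]$. Put
$g_l(E)=g(E/b-l)$ and $h_l(E)=h(E/b-l)$. Let $I$ be the set of the
$O(k^2/b)$ integers $l$ with $k^2/2\le lb\le5k^2$. Suppose that each initial
state has a set $I_\phi\subset I$ of at most $\nu$ bands, and that
\begin{equation}
  \sum_{l\notin I_\phi}\|g_l(H)\phi\|^2\le\eta^2,\qquad
  \E|\langle u,g_l(H)\phi\rangle|^4\le Q\quad(l\in I,\ \|u\|=1).
\label{ens}
\end{equation}
The values of $\nu$, $\eta$ and $Q$ are determined below. Let $U'=e^{-iH't}$,
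with $H'$ equal to $H_{\xi'}$ or $H$, and let
$U_l=h_l(H_\xi)^me^{-iH_\xi t}$ with $m=\lfloor bt\rfloor+1$. Since
$h_lg_l=g_l$, the amplitude is
$O=\sum_l\langle g_l(H_\xi)U'\phi,U_lg_l(H_\xi)\phi\rangle$. We compare it with
\begin{equation}
  \hat O=\sum_{l\in I_\phi}Z_l,\qquad
  Z_l=\langle U'g_l(H)\phi,\,U_l\,g_l(H)\phi\rangle ,
\label{Ohat}
\end{equation}
which depends on $\xi$ only through $U_l$. Define
\begin{equation}
  s_1^2=\sum_{l\in I}\|[g_l(H_\xi)-g_l(H)]\phi\|^2,\qquad
  s_2^2=\sum_{l\in I}\|[g_l(H_\xi)U'-U'g_l(H)]\phi\|^2 .
\label{s12}
\end{equation}
The terms of $O$ with $l\in I_\phi$ add up to $\hat O$ within $s_1+s_2$. In the
remaining bands of $H_\xi$, the states $\phi$ and $U'\phi$ have total weights at
most $\eta^2+2s_1$ and $\eta^2+2s_2$. Therefore
$|O-\hat O|\le\eta^2+2s_1+2s_2$. The operator in $s_2$ equals
$[g_l(H_\xi)-g_l(H')]U'+U'[g_l(H')-g_l(H)]$. Equations~(\ref{frame}),
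(\ref{hs}) and (\ref{lip}) then give
$\E(s_1^2+s_2^2)\lesssim k^{-2}|I|N\lesssim N/b$.

To estimate the fluctuations of $Z_l$ we use the Efron--Stein inequality
\cite{steele}. It states that a square-integrable function of independent
variables obeys
$\E|Z-\E Z|^2\le\frac12\sum_j\E|Z(\xi)-Z(\xi^{(j)})|^2$. Up to a constant phase,
$U_l$ is the $m$th power of the contraction $F((H_\xi-lb)/b)$, where
$F(x)=h(x)e^{-ixbt/m}$. As $bt/m\le1$, the constant $c_F$ is bounded uniformly
in $t$. Resampling $\xi_j$ thus changes $U_l$ by an operator $W$ with
$\|W\|_\tr\lesssim m\|C_\xi-C_{\xi^{(j)}}\|_\tr$. The singular value
decomposition of $W$, the Minkowski and Cauchy--Schwarz inequalities, and
Eq.~(\ref{ens}) give
\begin{equation}
  \E_\phi|\langle U'g_l(H)\phi,Wg_l(H)\phi\rangle|^2\le Q\,\|W\|_\tr^2 .
\label{svd}
\end{equation}
With Eq.~(\ref{trace}), this yields $\E|Z_l-\E_\xi Z_l|^2\lesssim m^2NQ$.
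Consequently $\E|\hat O-\E_\xi\hat O|^2\lesssim\nu|I|m^2NQ$, and
\begin{equation}
  \E|O-\E_\xi O|\lesssim\eta^2+\sqrt{N/b}+(1+bt)\sqrt{\nu NQk^2/b}\,.
\label{master}
\end{equation}
The same bound holds for $O_0$. By symmetry it also holds for
$O-\E_{\xi'}O$, and hence for $O-\E_{\xi,\xi'}O=O-P$.

For random waves we take $b=k^2/4$ and $I_\phi=I$. Then $\eta=0$,
$\nu\lesssim1$ and $Q\le2/d^2\lesssim k^{-4}$. The RHS of Eq.~(\ref{master}) is
$O(\sqrt N\,(t+1/k))$.

For wave packets we take $b=\Lambda k$ with a large fixed $\Lambda$, and let
$I_\phi$ consist of the bands that meet the interval
$|E-|\bp_0|^2|\le\Lambda k/\sigma$. For large $k$ they belong to $I$. Since
$\|(H-|\bp_0|^2)\phi\|\lesssim k/\sigma$, we have $\eta\lesssim1/\Lambda$ and
$\nu\lesssim1/\sigma$. To find $Q$, put $\psi=g_l(H)u$, and let $\rho$ be the
modulus of the Gaussian in Eq.~(\ref{packet}). As a function of $\bp_0$, the
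overlap $\langle\phi,\psi\rangle$ is, up to a phase, the Fourier transform of
$\rho\zeta\psi$. The Hausdorff--Young and H\"older inequalities give
\begin{equation}
  \int d\bp_0\,|\langle\phi,\psi\rangle|^4
  \lesssim\|\rho\zeta\psi\|_{L^{4/3}}^4
  \le\|\rho\|_{L^1}^2\int d\br\,\rho^2|\zeta\psi|^4 .
\label{HY}
\end{equation}
Averaging over $\br_0$, we get
$Q\lesssim k^{-2}\sigma^2\sup_u\|\zeta\psi\|_{L^4}^4$. We regard $\zeta\psi$ as
a function on a flat torus. There, Sogge's estimate \cite{sogge} reads
$\|v\|_{L^4}\lesssim k^{1/8}(\|v\|+k^{-1}\|(\Delta+E)v\|)$ for $E\sim k^2$.
With $E=lb$ it gives $\|\zeta\psi\|_{L^4}\lesssim\Lambda k^{1/8}$, so that
$Q\lesssim\Lambda^4\sigma^2k^{-3/2}$. The RHS of Eq.~(\ref{master}) is then
$O(\Lambda^{-1/2}+\Lambda^{5/2}[N(1+kt)^2\sigma/\sqrt k]^{1/2})$. We let
$k\to\infty$ first and $\Lambda\to\infty$ afterwards.

We have thus shown that {\it in every billiard, and for every choice of the
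channels,}
\begin{align}
  \E|O(t)-P(t)|&\lesssim\sqrt N\;\frac{t+t_{\rm f}}{t_{\rm H}}
  &&\text{for random waves,}
\label{selfR}\\
  \E|O(t)-P(t)|&\to0\quad\text{if}\quad N(1+kt)^2\sigma/\sqrt k\to0
  &&\text{for wave packets.}
\label{selfG}
\end{align}
The same statements hold for $O_0$ and its mean in Eq.~(\ref{mean}). Thus
$M\simeq P^2$, with all interference corrections contained in $P$. For a fully
open hole and random waves, the error of the amplitude is
$O((1+kt)/\sqrt k)$. The relation $M=P^2$ then has a small {\it relative} error
for as long as $P$ is much larger than this quantity.

The third step is to compute the open evolution for the weakly transmitting
segment, Eq.~(\ref{weak}). We need some estimates at the straight wall. Let
$\chi(y)$ be smooth, equal to one near $y=0$, and zero near $y=y_0$ and beyond.
For $u$ in the domain of $H$, expand $v=a\chi u$ and $(-\Delta-z)v$ in the
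$e_j$, with coefficients $v_j(y)$ and $F_j(y)$. Then
$-v_j''-\kappa_j^2v_j=F_j$, where $\kappa_j^2=z-q_j^2$ and $\im\kappa_j\ge0$.
Two integrations by parts give
\begin{equation}
  v_j'(0)=\int_0^{y_0}F_j(y)e^{i\kappa_jy}dy,\qquad
  |v_j'(0)|^2\le\min\Big\{y_0,\frac1{2\,\im\kappa_j}\Big\}\|F_j\|^2 .
\label{ode}
\end{equation}
Also, $\|(-\Delta-z)v\|\lesssim\|(H-z)u\|+\|u\|_{H^1}$.

From now on, $E$ and $E_n$ lie in the window $[k^2/4,9k^2]$, and $z=E+ib$ with
$0<b\le k^2$. We apply Eq.~(\ref{ode}) to $u=\psi_n$ with $E_n$ in place of $z$.
In that case $\im\kappa_j\ge\sqrt7\,k$ whenever $q_j>4k$. We also apply it to
$u=R(z)F$, for which $\|u\|_{H^1}\lesssim(k/b)\|F\|$. The results are
\begin{equation}
  \|a\partial_n\psi_n\|\lesssim k,\qquad
  \|(1-\Pi)a\partial_n\psi_n\|\lesssim\sqrt k,\qquad
  \|Y(z)a\|=\|a\partial_nR(\bar z)\|\lesssim1+k/b .
\label{wall}
\end{equation}
The equality is Green's identity again.

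To bound $G$, take $F=\sum_{q_j\le4k}c_je_j$ and
$u_0=a\chi\sum_jc_je_je^{i\kappa_jy}$. Then
$Y(z)aF=u_0-R(z)(-\Delta-z)u_0$. Both $\|(-\Delta-z)u_0\|$ and
$\|a\partial_nu_0\|$ are $O(k|c|)$, because $q_j,|\kappa_j|\lesssim k$ and the
sum in $u_0$ solves the Helmholtz equation. With Eq.~(\ref{wall}) we obtain
\begin{equation}
  \|G(z)\|\lesssim\epsilon\,(1+k/b),\qquad
  \|V(z)\|\lesssim\sqrt\ell\,(1+k/b),\qquad
  |\tau\psi_n|\lesssim\sqrt\ell\,k .
\label{small}
\end{equation}
In particular, $N\lesssim\epsilon k\sim\gamma t_{\rm H}$.

The widths of the open billiard may greatly exceed the level spacing, so its
eigenfunctions cannot be found by perturbation theory. We construct approximate
eigenfunctions instead. Fix a small $\beta>0$, and put $b=\beta k$ and
$z_n=E_n+ib$. By Eq.~(\ref{krein}), the function
\begin{equation}
  u_n=-ib\,(\Ho-z_n)^{-1}\psi_n=\psi_n+iV(z_n)(1-iG)^{-1}\tau\psi_n
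\label{un}
\end{equation}
satisfies $\|u_n-\psi_n\|\lesssim\epsilon/\beta$ and
$(\Ho-E_n)u_n=ib(u_n-\psi_n)$. We replace $(1-iG)^{-1}$ by one using
Eq.~(\ref{small}), and $\Pi$ by one using Eq.~(\ref{wall}). This gives, in norm,
\begin{equation}
  (\Ho-E_n)u_n=b\ell\,Y(z_n)\big[a^2\partial_n\psi_n\big]
  +O\big(k\epsilon^2/\beta+\epsilon\sqrt k\big).
\label{quasi1}
\end{equation}

The boundary term can be moved into the interior by Rellich's commutator
method, as in Ref.~\cite{gerard}. The operator $X=-a^2\chi\,\partial_y$ is such
that $X\psi_n$ has the boundary value $a^2\partial_n\psi_n$. With
$D=[-\Delta,X]$ we therefore have
$Y(z_n)[a^2\partial_n\psi_n]=X\psi_n-R(z_n)(D-ibX)\psi_n$, and
$\|X\psi_n\|\lesssim k$. Introduce the contraction $L_n=-ibR(z_n)$, which
satisfies $L_n\psi_n=\psi_n$. The main term in Eq.~(\ref{quasi1}) becomes
$-i\ell L_nD\psi_n+O(\beta\epsilon k)$. Setting
$\gamma_n=2\ell E_nw/A\sim\epsilon k$, we arrive at
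\begin{equation}
  r_n\equiv\frac{\|(\Ho-E_n+i\gamma_n/2)u_n\|}{\gamma_n}
  \lesssim\beta+\frac\epsilon\beta+\frac1{\sqrt k}
  +\frac{\|L_n(D-E_nw/A)\psi_n\|}{k^2}\,.
\label{rn}
\end{equation}
The last term no longer contains $\epsilon$. This is what allows arbitrarily
long decay times.

We now assume that the billiard flow is ergodic, and use the quantum ergodicity
theorem \cite{gerard,zz} in the form that includes near-diagonal matrix
elements (Theorem~1 of Ref.~\cite{zelditch}). Let $\cO$ be a pseudodifferential
operator of order zero whose kernel is compactly supported inside $\cA$, and
let $\bar\cO$ be the Liouville average of its principal symbol. Then
\begin{equation}
  \lim_{\mu\to0}\ \limsup_{k\to\infty}\ \frac1{k^2}
  \sum_{E_n\le9k^2}\ \sum_{|\sqrt{E_{n'}}-\sqrt{E_n}|<\mu}
  \big|\langle\psi_{n'},\cO\psi_n\rangle-\bar\cO\,\delta_{n'n}\big|^2=0 .
\label{QE}
\end{equation}
The operator $L_n$ multiplies the squared component along $\psi_{n'}$ by
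$b^2/[(E_{n'}-E_n)^2+b^2]$. This factor is $O(\beta)$ when
$|\sqrt{E_{n'}}-\sqrt{E_n}|\ge\sqrt\beta$. Hence the mean of
$\|L_n(\cO-\bar\cO)\psi_n\|^2$ over the window tends to zero as $k\to\infty$ and
then $\beta\to0$.

To apply this to $D$, we use a smooth cutoff in $y$ to write $D=D_1+D_2$. Here
$D_1$ is supported away from the wall, and $D_2$ in a thin layer $y<y_1$ in
which $\chi=1$. Multiplying $D_1$ by an interior parametrix of $-\Delta$ gives
an operator $\cO$ of the above type with $D_1\psi_n=E_n\cO\psi_n+O(1)$. The
principal symbol of $D$ is $2\sum_{i,j}(\partial_iX^j)p_ip_j$. Its angular
average is $|\bp|^2\,{\rm div}X=-|\bp|^2a^2\chi'$, which vanishes in the layer.
Therefore
\begin{equation}
  \bar\cO=-\frac1A\int a^2\chi'\,dx\,dy=\frac wA .
\label{Obar}
\end{equation}
For $D_2$ we use the identity $\|\nabla^2v\|=\|\Delta v\|$, valid for compactly
supported functions that vanish on the straight wall. Applied to a cutoff of
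$\psi_n$, it gives $\|D_2\psi_n\|\lesssim k^2\sqrt{m_n}+c(y_1)k$, where $m_n$ is
the weight of $\psi_n$ within distance $2y_1$ of the boundary. By
Eq.~(\ref{QE}) for an interior cutoff function, the mean of $m_n$ is
asymptotically $O(y_1)$. We let $k\to\infty$, then $\beta\to0$, and then
$y_1\to0$. In this limit the mean of $r_n^2$ over the window vanishes.

Since $e^{-i\Ho t}$ is a contraction, Duhamel's formula gives, for every
$t\ge0$,
\begin{equation}
  \big\|\big(e^{-i\Ho t}-e^{-iE_nt-\gamma_nt/2}\big)\psi_n\big\|
  \le2r_n+2\|u_n-\psi_n\| .
\label{duhamel}
\end{equation}
The LHS does not involve $\beta$ or $y_1$. The sum of its squares over the
window is therefore $o(k^2)$, uniformly in $t$, and Eq.~(\ref{frame}) carries
this over to the initial states. The part of a wave packet outside the window
has norm $O(1/k\sigma)$. Finally, $|e^{-xs}-e^{-s}|\le2|x-1|$ for $x,s\ge0$.
Replacing $\gamma_n$ by $\gamma$ thus costs at most $2\|(H/p^2-1)\phi\|$, which
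is $O(1/k\sigma)$ for wave packets and at most $2\delta$ for random waves. We
conclude that
\begin{equation}
  \sup_{t\ge0}\ \E\big\|e^{-i\Ho t}\phi-e^{-\gamma t/2}e^{-iHt}\phi\big\|^2\to0
\label{sabine}
\end{equation}
for wave packets. For random waves the upper limit is at most $4\delta^2$. No
lower bound on $\epsilon$ was needed. Related results on the location of the
resonances of damped systems are due to Sj\"ostrand \cite{sjostrand} and
Galkowski \cite{galkowski}.

Combining Eqs.~(\ref{mean}), (\ref{selfR}), (\ref{selfG}) and (\ref{sabine})
with $N\lesssim\gamma t_{\rm H}$, we obtain our main result. {\it In every
ergodic billiard with the perturbation (\ref{weak}), and with $\gamma$ given by
Eq.~(\ref{gamma}),}
\begin{equation}
  \E\big|M(t)-e^{-2\gamma t}\big|\to0,\qquad
  \E\big|M_0(t)-e^{-\gamma t}\big|\to0
\label{main}
\end{equation}
{\it as $k\to\infty$, uniformly for $0\le t\le s/\epsilon k$ with any fixed $s$,
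provided that}
\begin{equation}
  \epsilon k\to\infty\quad\text{(random waves)},\qquad
  \sigma\sqrt k/\epsilon\to0\quad\text{(wave packets)}.
\label{range}
\end{equation}
For random waves the limits in Eq.~(\ref{main}) hold up to an error of at most
$8\delta$, which reflects the spread of $\gamma$ over the energy window. The
time range covers any fixed number of decay times, since
$\gamma\sim\epsilon k$. The decay depends on the perturbation only through the
product $Tw$. It is the same for all pixel bases $\tilde e_j$, and for all
phases and initial states outside a set of vanishing probability.

For random waves, the conditions $\epsilon\to0$ and $\epsilon k\to\infty$ say
exactly that $t_{\rm f}\ll1/\gamma\ll t_{\rm H}$. For wave packets of size
$\sigma=k^{-1+\alpha}$ with $0<\alpha<1/2$, Eq.~(\ref{range}) allows
$t_{\rm f}\ll1/\gamma\ll k^{1/2-\alpha}t_{\rm f}$. These sizes lie in the range
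$1/k\ll\sigma\ll1/\sqrt k$ required by the semiclassical theory of
Ref.~\cite{gwrj}. The Ehrenfest time, by comparison, is only of order
$t_{\rm f}\ln k$. Ergodicity suffices, so the stadium is covered along with
dispersing billiards that have a straight side, such as the one in
Ref.~\cite{gr}.

The two exponents in Eq.~(\ref{main}) differ because each random wall damps the
coherent wave by a factor $e^{-\gamma t/2}$, whereas the hard wall does not damp
it. The exponent of $M_0$ agrees with the semiclassical formula of
Ref.~\cite{gwrj}, if the mean phase factor per collision is replaced by the mean
reflection amplitude $1-2p\ell a^2\cos\vartheta$. Although $T$ is small, the
individual perturbations are strong. A channel changes its reflection phase
substantially when $|\xi_j|\gtrsim1/\epsilon$, and about
$\epsilon J\sim\gamma t_{\rm H}$ channels do so. The first condition in
Eq.~(\ref{range}) says that there are many of them. With only a few, one expects
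algebraic decay, as observed for a single displaced scatterer \cite{hoehmann}.

For a fully open hole we have proved $M\simeq P^2$, but not that $P$ is
exponential. There is an obstacle to doing so at long times. Any eigenspace of
$H$ contains a subspace of codimension at most $J$ on which $\tau$ vanishes, and
these states never decay. An exponential law for a small hole with
$J=k^{1-\alpha}$ would thus rule out that a finite fraction of the levels have
multiplicity much larger than $k^{1-\alpha}$. Even on negatively curved
surfaces, the general bound on multiplicities is only $O(k/\ln k)$
\cite{berard}. The perturbation (\ref{weak}) avoids this obstacle by spreading a
small escape rate over many channels.

Finally, we indicate how the results could be tested. Consider a flat microwave
cavity with a row of stubs of adjustable length along one wall. Cavities with
walls of tunable reflection phase are also available \cite{gros}. One records
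the response to a pulse for two random settings of the stubs, and once more with
every stub ending in a matched load. Equations~(\ref{selfR}) and (\ref{selfG})
predict that the overlap of the first two fields equals the fraction of the
energy that remains in the third experiment, whatever the shape of the cavity.
This comparison has no fitting parameter. In an ergodic cavity with weakly
coupled stubs, Eq.~(\ref{main}) predicts in addition that the LE decays twice as
fast between two random settings as between one of them and a plain wall.

\end{document}
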